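\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\head}[1]{\operatorname{head}(#1)}
\newcommand{\tail}[1]{\operatorname{tail}(#1)}
\newcommand{\val}[1]{\operatorname{val}(#1)}
\newcommand{\supp}[1]{\operatorname{supp}(#1)}
\newcommand{\outarcs}[1]{\delta^{+}(#1)}

\title{Making reroutable flows strict by shortening paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A path flow is \emph{reroutable} if, whenever an arc fails, the flow on that arc can be sent from its tail to the sink while all other flow stays in place. It is \emph{strictly reroutable} if this is possible without the capacity that the interrupted paths release. Matuschke, McCormick, and Oriolo proved that, for unit capacities, any reroutable flow can be replaced by a strictly reroutable one that has the same value and no larger load on any arc. Their proof uncrosses paths at an extremal member of a semi-lattice of cuts.

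We give a short proof that needs neither the semi-lattice nor the uncrossing. It consists of an induction that shortens paths from their ends, followed by one application of the max flow/min cut theorem. The induction makes no reference to capacities or reroutings. It preserves integrality and can be run in strongly polynomial time.
\end{abstract}

\section{Introduction}

When a link of a network fails, the traffic on it has to find another way to its destination. Some room for this was left unused from the start. More room is created by the failure itself, since the interrupted traffic no longer occupies the links further down its route. This released capacity is awkward to plan with, because it depends on the individual routes and not just on the link loads.

Matuschke, McCormick, and Oriolo~\cite{mmo} showed that released capacity can be dispensed with when all capacities are equal. This is the central structural theorem of their paper. It reduces the maximum reroutable flow problem with unit capacities to a compact linear program, whereas the problem is $N\!P$-hard for capacities in $\{1,2\}$. Our purpose is to give a simpler proof of this theorem. We first recall the model.

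\paragraph{Path flows}
Consider a finite digraph $D=(V,A)$, possibly with parallel arcs, two distinct nodes $s,t$, and capacities $u\in\mathbb{R}_+^A$. All paths are directed and simple.\footnote{Our proofs only use that no path repeats an arc, so they also cover flows on paths that repeat nodes.} If $y$ assigns nonnegative weights to paths, then the \emph{load} $y(b)$ of an arc $b$ is the total weight of the paths containing $b$. The paths of positive weight form the support $\supp{y}$. An \emph{$s$-$t$-flow} is a weighting $x$ of the $s$-$t$-paths with $x(b)\le u(b)$ for all $b\in A$. Its total weight is its value $\val{x}$.

\paragraph{Failures and reroutings}
For a weighting $y$ and arcs $b,c$, we write
\[
 y^c(b):=\text{total weight of the paths that contain $b$ and do not use $c$ before $b$.}
\]
For $b\ne c$, this is the load that stays on $b$ when $c$ fails. An $s$-$t$-flow $x$ is \emph{reroutable} if for each $c\in A$ the digraph $D-c$ has a $\tail{c}$-$t$-flow of value $x(c)$ within the capacities $u(b)-x^c(b)$. It is \emph{strictly reroutable} if the smaller capacities $u(b)-x(b)$ always suffice. We call these flows \emph{reroutings} and \emph{strict reroutings} for $c$, respectively.

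\paragraph{Standard tools}
For $S\subseteq V$, let $\outarcs{S}$ be the set of arcs leaving $S$. A \emph{circulation} is a vector in $\mathbb{R}_+^A$ whose inflow and outflow agree at every node. We rely on two textbook facts only; see~\cite{amo}.
\begin{itemize}
\item \emph{Flow decomposition.} If $f\in\mathbb{R}_+^A$ has net outflow $F\ge0$ at $s$, $-F$ at $t$, and $0$ elsewhere, then there is a weighting of $s$-$t$-paths with total weight $F$ and loads at most $f$. It can be found in strongly polynomial time, and can be chosen integral if $f$ is.
\item \emph{Max flow/min cut.} For $v\ne t$, there is a $v$-$t$-flow of value $d\ge0$ if and only if $\outarcs{S}$ has capacity at least $d$ whenever $v\in S\subseteq V\setminus\{t\}$.
\end{itemize}

\subsection{Our results}

\paragraph{A short proof (Section~\ref{sec:proof})}
We prove \cite[Theorem~15]{mmo} in full: for $u\equiv1$, every reroutable flow $x$ can be replaced by a strictly reroutable flow of the same value whose loads are at most those of $x$. The idea is to subtract a circulation from $x$ so that every set of arcs contains one arc whose failure would have released no more on that set than we subtracted. For unit capacities, one such arc per cut is enough.

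\paragraph{Consequences of the construction (Section~\ref{sec:consequences})}
The new flow is computed from the paths of $x$ alone, in strongly polynomial time, and it inherits the integrality of $x$. We also show by an example that cancelling cycles in an arbitrary order would not work.

\subsection{Related work}

Restoration that touches only the affected traffic was studied earlier as a capacity planning problem; see, e.g.,~\cite{bos,cgknr}. Flow maximization under arc failures, with the interrupted flow allowed to be lost, is the subject of~\cite{acn,bns}. The model above is due to~\cite{mmo}.

The only earlier proof of the theorem that we know is the one in \cite[Section~3]{mmo}; our numbering and comparisons refer to the arXiv version. It characterizes strict reroutability by a cut inequality, shows that violated cuts belong to a class of \emph{bad} cuts, and proves that this class is a semi-lattice. It then takes a reroutable flow of minimum total load and exchanges path suffixes cyclically at the bad cut closest to the sink. The main work is to check that the resulting flow is again reroutable, by separate arguments for two kinds of cuts, and that its total load is smaller.

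We keep two ideas from that proof. One is the cut inequality~\eqref{eq:cut} below, with the observation that a single suitable arc of the cut enforces it \cite[Lemmas~12 and~13]{mmo}. The other is to find a cycle by pointing from an arc to a later arc of a path through it. The difference is that we allow paths to end anywhere and never reconnect them. As a result, there is no cut to select and no reroutability to maintain. Removing cycles of pointers one at a time is also the pattern of Gale's top trading cycles algorithm, described by Shapley and Scarf~\cite{ss}.

\section{Unit capacity networks}\label{sec:proof}

We begin with a lemma on weighted paths that involves no capacities. The theorem then follows by applying it to the cuts of the network.

\paragraph{Shortening paths}
A \emph{partial flow} is a nonnegative weighting $y$ of the paths that start at $s$, including the path with no arcs. Let $\Pi(y)$ be the set of all nonempty prefixes of paths in $\supp{y}$, where a path counts as a prefix of itself. We \emph{shorten} $y$ by moving weight from paths to prefixes of these paths. If $z$ arises in this way, then
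\begin{equation}\label{eq:mono}
 \Pi(z)\subseteq\Pi(y)\qquad\text{and}\qquad z^c(b)\le y^c(b)\quad\text{for all } b,c\in A.
\end{equation}
In the expression $y-f$ below, $y$ stands for its vector of arc loads.

\begin{lemma}\label{lem:shorten}
For every partial flow $y$ there is a vector $f\in\mathbb{R}_+^A$ such that
\begin{itemize}
\item[(i)] $y-f$ is a circulation, and in particular $f(b)\le y(b)$ for all $b\in A$;
\item[(ii)] every nonempty $C\subseteq A$ contains an arc $c$ with $f(b)\le y^c(b)$ for all $b\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|\Pi(y)|$. If all loads are zero, take $f=0$. Otherwise, for each arc $a$ with $y(a)>0$, choose a path $P_a\in\supp{y}$ through $a$ with as many arcs after $a$ as possible, and let $\ell(a)$ be its last arc. As $\ell$ maps the finite set of loaded arcs to itself, it has a cycle $Z$.

\smallskip
\textit{Case 1: $Z=\{a\}$.}
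Then $a$ is the last arc of every path in $\supp{y}$ that contains it, so $y^a(b)=y(b)$ for all $b\in A$. Shorten $y$ to $z$ by deleting $a$ from these paths. Since $P_a\notin\Pi(z)$, induction gives a vector $g$ for $z$, and $g(a)=z(a)=0$. Let $f$ agree with $g$, except that $f(a):=y(a)$. Then $y-f=z-g$, which gives~(i). For~(ii), take $c:=a$ if $a\in C$. If $a\notin C$, then $f=g$ on $C$, and by~\eqref{eq:mono} the arc $c$ provided for $z$ also works for $y$.

\smallskip
\textit{Case 2: $|Z|\ge2$.}
The paths $P_a$ with $a\in Z$ are distinct, because their last arcs are. Let $P$ be one of least weight, and let $\varepsilon:=y(P)$. Shorten $y$ to $z$ by moving, for each $a\in Z$, weight $\varepsilon$ from $P_a$ to its proper prefix ending with~$a$. The piece cut off runs from $\head{a}$ to $\head{\ell(a)}$. These pieces form a closed walk, so $y-z$ is a circulation.

By the choice of the paths $P_a$, the path $P$ is not a proper prefix of any path in $\supp{y}$. It loses all its weight and receives none, so $P\notin\Pi(z)$. Induction therefore gives a vector $f$ for $z$. This vector also works for $y$: property~(i) follows from $y-f=(y-z)+(z-f)$, and (ii) follows from~\eqref{eq:mono}.
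\end{proof}

\begin{theorem}[Matuschke, McCormick, and Oriolo]\label{thm:main}
Suppose that $u\equiv1$. For every reroutable $s$-$t$-flow $x$ there is a strictly reroutable $s$-$t$-flow $x'$ such that $\val{x'}=\val{x}$ and $x'(b)\le x(b)$ for every arc $b$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:shorten} to $x$. By~(i) and flow decomposition, there is an $s$-$t$-flow $x'$ of value $\val{x}$ with $x'(b)\le f(b)\le x(b)$ for all $b\in A$.

Consider an arc $a$ with $x'(a)>0$ and a set $S\subseteq V\setminus\{t\}$ containing $\tail{a}$. The cut $C:=\outarcs{S}$ is nonempty, since $a$ lies on a path to $t$. Let $c\in C$ be the arc given by~(ii). The rerouting of $x$ for $c$ starts in $S$ and has to cross $C\setminus\{c\}$, so
\[
 x'(c)\ \le\ x(c)\ \le \sum_{b\in C\setminus\{c\}}\bigl(1-x^c(b)\bigr)\ \le \sum_{b\in C\setminus\{c\}}\bigl(1-x'(b)\bigr).
\]
Adding $1-x'(c)$ gives an inequality in which $c$ no longer plays a special role:
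\begin{equation}\label{eq:cut}
 \sum_{b\in C}\bigl(1-x'(b)\bigr)\ \ge\ 1.
\end{equation}
Deleting $a$ lowers the left-hand side by at most $1-x'(a)$. Thus, in $D-a$ with capacities $1-x'(b)$, every cut separating $\tail{a}$ from $t$ has capacity at least $x'(a)$. By max flow/min cut, $x'$ has a strict rerouting for $a$.
\end{proof}

\section{Consequences of the construction}\label{sec:consequences}

The proof of Lemma~\ref{lem:shorten} is an algorithm. In this section we record its properties, and we explain why its choice of cycles matters. The integrality statement below is also in \cite[Remark~16]{mmo}, but no bound on the number of uncrossing steps is given there.

\begin{corollary}\label{cor:algorithm}
Given the paths in $\supp{x}$ and their weights, the flow $x'$ of Theorem~\ref{thm:main} can be computed in strongly polynomial time. If all path weights of $x$ are integer multiples of some $\alpha>0$, then the same can be achieved for $x'$.
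\end{corollary}

\begin{proof}
Every step of the induction removes an element of $\Pi(x)$ for good, so there are at most $|\Pi(x)|\le|V|\cdot|\supp{x}|$ steps. Each step inspects at most $|\Pi(x)|$ nonempty paths and only adds, subtracts, and compares weights. All weights therefore remain integer combinations of the input weights, and they lie between $0$ and $\val{x}$. Both claims now follow from flow decomposition, applied to $f/\alpha$ for the second one.
\end{proof}

\begin{remark}
The construction of $x'$ looks neither at the capacities nor at the arcs outside the paths of $x$. If $x$ is reroutable for arbitrary capacities $u$, the computation leading to~\eqref{eq:cut} gives $\sum_{b\in C}(u(b)-x'(b))\ge u(c)$ for some $c\in C$. Hence the same flow $x'$ has a strict rerouting for every arc of minimum capacity, in every network in which $x$ is reroutable.
\end{remark}

\begin{remark}
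It is not enough to cancel arbitrary cycles until the flow is acyclic. Take five node-disjoint arcs $a_i=(v_i,w_i)$. Let $x$ send $1/3$ along each of four $s$-$t$-paths, which visit these arcs in the orders
\[
 (1,2,3,4,5),\qquad(4,5,1,2,3),\qquad(1,5),\qquad(2,3,4).
\]
Each path has its own connecting arcs of the forms $(s,v_i)$, $(w_i,v_j)$, and $(w_i,t)$. Add unused arcs $(s,t)$, $(w_i,t)$, and $(v_i,v_j)$ for all $i$ and all $j\ne i$, and let $u\equiv1$.

Every $a_i$ is saturated. The failure of $a_1,\dots,a_5$ releases a total capacity of $7/3$, $2$, $1$, $5/3$, $1$, respectively, on the other four of these arcs. So $a_i$ can be rerouted along the paths $v_i,v_j,w_j,t$. Any other loaded arc can be rerouted along the unused arc from its tail to $t$. Thus $x$ is reroutable.

Now cancel $1/3$ along the cycle $v_1,w_1,v_5,w_5,v_1$. The resulting arc flow is acyclic, as all remaining connections $(w_i,v_j)$ have $i<j$. However, the cut $\outarcs{\{v_1,\dots,v_5\}}$ has only $2/3$ of unused capacity, so the unit of flow on $a_2$ has no strict rerouting.
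\end{remark}

\end{document}
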